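\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\ep{\varepsilon}
\def\del{\partial}
\def\lam{\lambda}
\def\dd{\mathfrak d}
\def\no{\noindent}
\newcommand{\Qed}{\hfill$\square$\medskip}

\title{Sharp Interface Limits of Mass-Conserving Reaction-Diffusion Systems with Bistable Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Formal expansions and simulations indicate that transition layers in mass-conserving reaction-diffusion systems move as if driven by surface tension, although no free energy is available in general. We prove this in every dimension $n\ge2$, for well-prepared initial data and as long as the limiting interface is smooth and stays away from the boundary. The nonlinearity is only required to satisfy the standard wave-pinning conditions. Depending on the size of the faster diffusion, the limit is the volume-preserving mean curvature flow, the Mullins--Sekerka flow with kinetic undercooling, or the Mullins--Sekerka flow. The last case includes a small but fixed ratio of the diffusion coefficients.
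\end{abstract}

\section{Introduction}

A protein that switches between a slowly diffusing and a rapidly diffusing state is commonly described by the system
\begin{equation}\label{a1}
\left\{\begin{array}{l}
u_t=\ep^2\Delta u+f(u,v),\\[1ex]
v_t=D\Delta v-f(u,v),
\end{array}\right.
\end{equation}
which conserves the integral of $u+v$. We study \eqref{a1} on a smooth compact connected Riemannian manifold $\Omega$ of dimension $n\ge2$, with the Neumann condition if $\del\Omega\neq\emptyset$. Bounded smooth domains, periodic boxes and closed membranes are included. For bistable $f$, this is the wave-pinning model of cell polarization due to Mori, Jilkine and Edelstein-Keshet \cite{MJE1,MJE2}.

In one dimension, a front stops when $v$ reaches a balance value. Kuwamura, Teramoto and Ikeda \cite{KTI} proved that the resulting stationary layer exists and is stable; see also \cite{IK}. Radially symmetric stationary layers were constructed by He, Liu and Ye \cite{HLY}. In higher dimensions, however, a general interface continues to move on a longer time scale, and two laws have been proposed for this motion.

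For fixed $D$, it is expected to be the volume-preserving mean curvature flow. This was suggested in \cite{MJE2}, and derived formally by Miller et al.\ \cite{MFNSM} for a nonlocal model on surfaces and by Kobayashi, Sakakibara and Uechi \cite{KSU} for \eqref{a1}. The last authors point out that a rigorous analysis of this slow dynamics is missing. The rigorous result of Gomez, Lam and Mori \cite{GLM} concerns the shadow system on the faster time scale, where curvature does not appear. When $D$ is comparable to $\ep^2$, Tateno and Ishihara \cite{TI} and Brauns et al.\ \cite{BWHYF} found, by simulations and formal arguments, a Gibbs--Thomson law and Ostwald ripening. This points to the Mullins--Sekerka flow.

Both limits are known for equations with a gradient structure: the Cahn--Hilliard equation \cite{ABC}, phase field systems \cite{CC}, and the mass-conserving Allen--Cahn equation \cite{CHL}. Those proofs rest on lower bounds for symmetric operators \cite{C,MS}. Related limits of the FitzHugh--Nagumo system, whose coupling is linear, are studied in \cite{HHM}. The system \eqref{a1} becomes a phase field system if $f_v$ is constant. In the models of interest, $f_v$ varies by an amount of order one across the layer and may change sign, so the linearization is far from symmetric.

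Our aim is to justify both laws, and the transition between them, under the following conditions. They are the hypotheses of the one-dimensional stability theorem in \cite{KTI}.

\begin{assume}\label{ass}
The function $f$ is smooth, and the following hold for $v$ near some $v^*$.

\no{\rm(A1)} $f(\cdot,v)$ has exactly three zeros $h^-(v)<h^0(v)<h^+(v)$, with $f_u<0$ at $h^\pm(v)$ and $f_u>0$ at $h^0(v)$.

\no{\rm(A2)} $J(v)=\int_{h^-(v)}^{h^+(v)}f(u,v)\,du$ satisfies $J(v^*)=0$ and $J'(v^*)>0$.

\no{\rm(A3)} $f_u<f_v$ at $(h^\pm(v),v)$.
\end{assume}

Put $\theta=\ep^2/D$, $\eta=v+\theta u$ and $g(u,\eta)=f(u,\eta-\theta u)$. Then \eqref{a1} reads
\begin{equation}\label{a2}
u_t=\ep^2\Delta u+g(u,\eta),\qquad \big((1-\theta)u+\eta\big)_t=D\Delta\eta .
\end{equation}
For small $|\theta|$, the implicit function theorem gives numbers $\eta^*,h^-,h^+$ near $v^*,h^-(v^*),h^+(v^*)$, smooth in $\theta$, such that $g(h^\pm,\eta^*)=0$ and $\int_{h^-}^{h^+}g(u,\eta^*)du=0$. Let $Q$ be the increasing solution of
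\[
Q''+g(Q,\eta^*)=0,\qquad Q(\pm\infty)=h^\pm,\qquad Q(0)=(h^++h^-)/2,
\]
and define the positive constants
\[
\sigma=\int_{\mathbb R}(Q')^2dz,\qquad J_*=\int_{h^-}^{h^+}g_\eta(u,\eta^*)\,du,\qquad \ell=(1-\theta)(h^+-h^-).
\]

We take $D=D_0\ep^m$ with $D_0>0$ and $0\le m\le2$. The slow time is $\tau=\gamma t$, where $\gamma=\ep^2$ if $m\le1$ and $\gamma=\ep D$ if $m>1$. Set $\alpha=\gamma/\ep^2$ and $\beta=\gamma/(\ep D)$. Then $(\alpha,\beta,\theta)=(\alpha_0,\beta_0,\theta_0)+O(\ep^\kappa)$ with the following values.
\[
\begin{array}{c|cccc}
 &0\le m<1&m=1&1<m<2&m=2\\\hline
(\alpha_0,\beta_0,\theta_0)&(1,0,0)&(1,1/D_0,0)&(0,1,0)&(0,1,1/D_0)\\
\kappa&1-m&1&\min(m-1,2-m)&1
\end{array}
\]

Let $\Gamma(\tau)$ be a closed hypersurface in the interior of $\Omega$ that is the common boundary of two phases $\Omega^\pm(\tau)$. Let $r$ be the signed distance to it, positive in $\Omega^+$. On $\Gamma$, $V=r_\tau$ is the outward velocity of $\Omega^+$, and $H=-\Delta r$ is the mean curvature. A bracket denotes the trace from $\Omega^+$ minus the trace from $\Omega^-$. The limit problem for $\Gamma(\tau)$, $\bar w(\tau)$ and $\omega(x,\tau)$ is
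\begin{equation}\label{a3}
\left\{\begin{array}{l}
\Delta\omega=0\ \text{ in }\Omega^\pm,\qquad \del_\nu\omega=0\ \text{ on }\del\Omega,\qquad \int_\Gamma\omega=0,\\[1ex]
[\omega]=0,\qquad[\del_r\omega]=\ell V,\qquad \sigma(\alpha_0V+H)=J_*(\bar w+\beta_0\omega)\ \text{ on }\Gamma,
\end{array}\right.
\end{equation}
with $\sigma,J_*,\ell$ evaluated at $\theta_0$. The first jump conditions force $\int_\Gamma V=0$. Thus for $m<1$, \eqref{a3} is the volume-preserving mean curvature flow $V=\langle H\rangle-H$, where $\langle H\rangle$ is the mean of $H$. For $m>1$ it is the Mullins--Sekerka flow, and for $m=1$ it is that flow with kinetic undercooling. We take a solution as given, smooth up to $\Gamma$ from each side; see \cite{ES1,ES2} for local existence when $m\ne1$.

\begin{theo}\label{main}
Under Assumption~\ref{ass}, there is $\theta_*>0$, depending only on $f$, with the following property. Let $0\le m\le2$ and $D_0>0$, with $1/D_0\le\theta_*$ if $m=2$. Let $(\Gamma,\bar w,\omega)$ be a smooth solution of \eqref{a3} on $[0,T]$. Then there are constants $K,C$ and, for all small $\ep$, smooth functions $(u^\ep_0,v^\ep_0)$ and hypersurfaces $\Gamma^\ep(\tau)$ such that:

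\no{\rm(i)} $\Gamma^\ep(0)=\Gamma(0)$, and $\Gamma^\ep(\tau)$ is the normal graph over $\Gamma(\tau)$ of a function that is $O(\ep^\kappa)$ in every $C^k$ norm.

\no{\rm(ii)} Every solution of \eqref{a1} whose initial value is within $\ep^K$ of $(u^\ep_0,v^\ep_0)$ in $C(\Omega)$ exists for $0\le t\le T/\gamma$. On $\Omega\times[0,T/\gamma]$ it satisfies
\[
|u-Q(r^\ep/\ep)|\le C\ep,\qquad |v+\theta u-\eta^*-\ep(\bar w+\beta_0\omega)|\le C\ep^{1+\kappa}.
\]
Here $r^\ep$ is the signed distance to $\Gamma^\ep$, the functions $r^\ep,\bar w,\omega$ are evaluated at $\tau=\gamma t$, and $Q,\eta^*$ correspond to $\theta=\ep^2/D$.
\end{theo}

\begin{remark}\rm
The case $m=0$ is the wave-pinning limit considered in \cite{MJE2,KSU}. In the case $m=2$, the ratio $\theta$ of the diffusion coefficients is fixed. The theorem then gives the Gibbs--Thomson law $\eta\approx\eta^*+\ep(\sigma/J_*)H$ on the interface, with an explicit coefficient. The threshold $\theta_*$ does not depend on $\Omega$, $\Gamma$ or $T$.
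\end{remark}

The proof carries two ideas of \cite{KTI} over to moving interfaces. First, the potential $\eta$ is treated as an unknown parameter of a scalar layer problem, and is determined by matching and by the mass balance. Second, as in the SLEP method \cite{NF}, a perturbation is split into a translation of the layer and a remainder, and the conservation law controls the translation. The amplitude of the translation is now a function on the interface, so we need a resolvent estimate instead of a formula for one eigenvalue. The main observation is that the resulting quadratic form, though neither symmetric nor accretive, is a sum of terms lying in one sector of opening less than $\pi$.

Section~2 constructs approximate solutions of any order. Section~3 proves the linear estimate and deduces Theorem~\ref{main}; this two-step scheme is that of \cite{MS,ABC}. Section~4 gives examples, and Section~5 discusses the scope of the result.

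\section{Existence of approximate transition layer solutions}

Write $\eta=\eta^*+\ep w$ and $w=\bar w(\tau)+\beta\omega$. Then \eqref{a2} holds if the two residuals
\[
R_1=\ep^2(\alpha u_\tau-\Delta u)-g(u,\eta^*+\ep w),\qquad
R_2=\Delta\omega-\big((1-\theta)u+\ep w\big)_\tau
\]
vanish. In this section we regard $\ep,\alpha,\beta,\theta$ as independent, and put $P=(\ep,\alpha-\alpha_0,\beta-\beta_0,\theta-\theta_0)$. We also use
\begin{equation}\label{b1}
A^\pm=-g_u(h^\pm,\eta^*),\qquad b^\pm=g_\eta(h^\pm,\eta^*),\qquad B^\pm=A^\pm+(1-\theta)b^\pm .
\end{equation}
Note that $B^\pm=f_v-f_u$ at the corresponding state. Hence $A^\pm>0$ and $B^\pm>0$ for small $|\theta|$, by (A1) and (A3). Let $c_*>0$ be a lower bound for $\sqrt{A^\pm}$, and put $c=c_*/2$.

Fix $\delta>0$ so small that the $4\delta$-neighbourhoods of $\Gamma(\tau)$ and $\del\Omega$ are disjoint and carry normal coordinates. We also require the metric and volume form there to be within a factor $3/2$ of the product ones. Let $\chi$ be a cut-off function supported in $(-\delta,\delta)$ and equal to $1$ on $[-\delta/2,\delta/2]$. Let $\Theta$ be smooth, with $\Theta=0$ on $(-\infty,-1]$, $\Theta=1$ on $[1,\infty)$, and $\Theta'$ even.

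\subsection{Expansions around a prescribed interface}

By \emph{data} we mean $X=(q,\bar w,\omega^+,\omega^-)$, where $q$ is a small smooth function on the moving hypersurface $\Gamma$, $\bar w\in C^\infty[0,T]$, and $\omega^\pm$ are smooth on the closures of the space-time phases. The given solution of \eqref{a3} defines data $X_0$ with $q=0$.

The diffeomorphism $\Xi:(r,s)\mapsto(r+\chi(r)q,s)$ maps $\Gamma$ onto the graph $\Gamma^q$ of $q$. We extend $\omega^\pm$ to $\Omega\times[0,T]$ by a fixed continuous linear extension operator \cite{S} and transport them by $\Xi$. In this subsection, the normal coordinates $(r,s)$ and the quantities $V,H$ refer to $\Gamma^q$. We put $z=r/\ep$ and $\{F\}=\Theta(z)F^++(1-\Theta(z))F^-$.

Let $\mathcal S$ be the space of smooth functions of $(z,s,\tau)$ all of whose derivatives are $O(e^{-c'|z|})$ for every $c'<c_*$. We look for
\begin{equation}\label{b2}
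\begin{aligned}
u&=\sum_{j=0}^N\ep^j\big(\{u_j\}+\chi(r)U_j\big)+\chi(d)\sum_{j=2}^N\ep^jU^b_j,\\
\omega&=\{\omega\}+\chi(r)\sum_{j=1}^N\ep^jW_j+\chi(d)\sum_{j=2}^N\ep^jW_j^b .
\end{aligned}
\end{equation}
Here $u_0^\pm=h^\pm$, $U_0=Q-\{h\}$ and $U_j,W_j\in\mathcal S$. The function $d$ is the distance to $\del\Omega$, and $U^b_j,W^b_j$ decay exponentially in $d/\ep$.

\begin{lemma}\label{exp}
For any data $X$ and any $N\ge2$, the terms of \eqref{b2} can be chosen so that
\begin{equation}\label{b3}
\begin{gathered}
R_1=\ep\chi E_3Q'(z)+O(\ep^{N+1}),\\
R_2=\{E\}+\ep^{-2}E_1\Theta''(z)+\ep^{-1}E_2\Theta'(z)+O(\ep^{N-1}),\\
\del_\nu u=O(\ep^N),\qquad\del_\nu\omega=E_4\quad\text{on }\del\Omega .
\end{gathered}
\end{equation}
Each derivative of a remainder costs at most a factor $\ep^{-1}$. The defects $E^\pm(x,\tau)$, $E_1,E_2,E_3$ (on the interface) and $E_4$ (on $\del\Omega$) are polynomials in $\ep$, with constant terms
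\begin{equation}\label{b4}
\begin{gathered}
E^\pm=\Delta\omega^\pm,\quad E_1=[\omega],\quad E_2=[\del_r\omega]-\ell V-H[\omega],\quad E_4=\del_\nu\omega^\pm,\\
\sigma E_3=\sigma(\alpha V+H)-J_*(\bar w+\beta\omega^-)-\beta[\omega]\int\Theta\,g_\eta(Q,\eta^*)Q'dz .
\end{gathered}
\end{equation}
If $X$ depends smoothly on finitely many parameters, all coefficients are smooth in these parameters and in $(\alpha,\beta,\theta)$.
\end{lemma}

\no{\bf Proof.} Substitute $\sum\ep^ju_j^\pm$ and $\omega^\pm$ into $R_1$. The coefficient of $\ep^j$ is $A^\pm u_j^\pm$ plus terms involving only $u_i^\pm$ with $i<j$ and the data. Setting it equal to zero defines $u^\pm_j$ on $\Omega\times[0,T]$. Let $E^\pm$ be the value of $R_2$ at these outer approximations.

Next substitute \eqref{b2}, treating $z$ and $x$ as independent. The coefficients of $R_1$ up to order $N$, and those of $R_2-\{E\}$, decay exponentially as $z\to\pm\infty$, because \eqref{b2} tends to the outer approximations. Taylor expansion in $r=\ep z$ therefore gives expansions with coefficients in $\mathcal S$. The cut-off $\chi$ only causes exponentially small errors.

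For $j\ge1$, the coefficient of $\ep^j$ in $R_1$ is $-\mathcal LU_j+S_j$, where $\mathcal L=\del_z^2+g_u(Q,\eta^*)$. The coefficient of $\ep^{j-2}$ in $R_2-\{E\}$ is $\del_z^2W_j+\tilde S_j$. The functions $S_j,\tilde S_j\in\mathcal S$ involve only $U_i,W_i$ with $i<j$. The kernel of $\mathcal L$ is spanned by $Q'$, and $\int\Theta'=1$, $\int z\Theta'=0$, $\int z\Theta''=-1$. Hence there are unique $U_j,W_j\in\mathcal S$ with $\int U_jQ'dz=0$ and
\[
-\mathcal LU_j+S_j=\frac{Q'}\sigma\int S_jQ'dz,\qquad
\del_z^2W_j+\tilde S_j=\Theta'\int\tilde S_jdz-\Theta''\int z\tilde S_jdz .
\]
Collecting the right hand sides defines $E_1,E_2,E_3$. At lowest order, the coefficient of $\ep^0$ in $R_1$ vanishes, and that of $\ep^{-2}$ in $R_2$ is $[\omega]\Theta''$. Moreover,
\begin{align*}
S_1&=(\alpha V+H)Q'-\mathcal L\{u_1\}-g_\eta(Q,\eta^*)(\bar w+\beta\{\omega\}),\\
\tilde S_1&=(z\Theta''+2\Theta')[\del_r\omega]-H\Theta'[\omega]-(1-\theta)VQ',
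\end{align*}
with the outer functions evaluated at $r=0$. These formulas give \eqref{b4}.

Near $\del\Omega$, with $z=d/\ep$, the same procedure prescribes $\del_z^2W^b_j$ and $(\del_z^2-A^\pm)U_j^b$ as exponentially decaying functions on $z>0$. We take the decaying solutions, with $\del_zU_j^b=-\del_du^\pm_{j-1}$ at $z=0$. No term with $j\le 1$ is needed, since $u_0^\pm$ is constant. This gives the last line of \eqref{b3}. Every operation used preserves smooth dependence on parameters.\Qed

\subsection{The linearized interface problem}

Add the defect $E_5=\int_{\Gamma^q}\omega^-$, restrict $E^\pm$ to the closed phases, and pull everything back by $\Xi$. Denote the resulting collection of defects by $\mathcal E(X,P)$. By \eqref{b4}, $\mathcal E(X_0,0)=0$.

\begin{lemma}\label{onto}
For every smooth right hand side $F$, the equation $D_X\mathcal E(X_0,0)\dot X=F$ has a smooth solution with $\dot q=0$ at $\tau=0$.
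\end{lemma}

\no{\bf Proof.} Since $[\omega]=0$ at $X_0$, the multiples of $[\omega]$ in $E_2$ and $E_3$ can be moved to the right hand side. Below, $F_i$ and $F^\pm$ denote known smooth functions. The symbol $\mathcal P_k$ denotes any smooth family of classical pseudodifferential operators of order at most $k$ on $\Gamma(\tau)$.

Use as unknowns $\dot q$, the variation $\dot w$ of $\bar w$, and the variations $\dot\omega^\pm$ at fixed $x$. The latter satisfy
\[
\Delta\dot\omega^\pm=F^\pm,\qquad\del_\nu\dot\omega^\pm=F_4,\qquad[\dot\omega]=F_1-\dot q\,[\del_r\omega].
\]
So they are determined by $\dot q$ and the trace $\omega_\Gamma=\dot\omega^-|_\Gamma$. Let $\mathcal N$ be the sum of the Dirichlet-to-Neumann maps of the two phases. It is a nonnegative self-adjoint pseudodifferential operator with principal symbol $2|\varsigma|$ \cite[Chapter 7]{T}. Its kernel consists of the constants, because $\Omega$ is connected. The variations of $V$ and $H$ are $-\dot q_\tau+\mathcal P_1\dot q$ and $\Delta_\Gamma\dot q+\mathcal P_1\dot q$. Thus the equations for $E_2$ and $E_3$ become
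\begin{equation}\label{b5}
\begin{gathered}
\ell\dot q_\tau=\mathcal N\omega_\Gamma+\mathcal P_1\dot q+F_2,\\
\sigma(\alpha_0\dot q_\tau-\Delta_\Gamma\dot q)+J_*(\dot w+\beta_0\omega_\Gamma)=\mathcal P_1\dot q+F_3 .
\end{gathered}
\end{equation}

Let $\Pi$ be the mean over $\Gamma$. The first equation can be solved for $\omega_\Gamma$ exactly when its mean holds, and $E_5$ then fixes the free constant. The second can be solved for $\dot w(\tau)$ exactly when it holds after $\mathcal N$ is applied. These two conditions together take the form
\[
\big(\sigma\alpha_0\mathcal N+J_*\beta_0\ell(1-\Pi)+\Pi\big)\dot q_\tau=\sigma\mathcal N\Delta_\Gamma\dot q+\mathcal P_2\dot q+F_6 .
\]
The operator on the left is invertible and elliptic, of order one if $\alpha_0>0$ and of order zero otherwise. We obtain $\dot q_\tau+\mathcal A(\tau)\dot q=F_7$, where $\mathcal A$ has principal symbol $|\varsigma|^2/\alpha_0$ or $2\sigma|\varsigma|^3/(J_*\beta_0\ell)$, respectively. G\aa rding's inequality gives energy estimates in every Sobolev space, and hence a smooth solution with $\dot q(0)=0$.\Qed

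\subsection{Determination of the interface and the potential}

We now return to the actual parameters, for which $|P|\le C\ep^\kappa$.

\begin{prop}\label{app}
For each $N\ge10$ and small $\ep$, there are hypersurfaces $\Gamma^\ep$ as in Theorem~\ref{main}(i) and a smooth pair $(u_A,\eta_A)$ with the following properties. The pair satisfies the Neumann condition, and it satisfies \eqref{a2} up to errors that are $O(\ep^N)$ in $C^3$ with respect to $(x,\tau)$. With $r$ the signed distance to $\Gamma^\ep$,
\begin{align}
&u_A-Q(r/\ep)=O(\ep),\qquad\eta_A-\eta^*=O(\ep)&&\text{in }\Omega,\label{b6}\\
&\del_ru_A-\ep^{-1}Q'(r/\ep)=O(e^{-c|r|/\ep}+\ep),\qquad\nabla\eta_A=O(\ep\beta)&&\text{for }|r|\le\delta,\label{b7}
\end{align}
and $\del_r^2u_A=O(\ep)$ for $\delta/2\le|r|\le\delta$. For $|r|\le\delta$ these bounds persist under derivatives in $s$ and $\tau$ at fixed $r$. For $|r|\ge\delta$, \eqref{b6} persists under first derivatives. Finally, $\eta_A=\eta^*+\ep(\bar w+\beta_0\omega)+O(\ep^{1+\kappa})$.
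\end{prop}

\no{\bf Proof.} Use Lemma~\ref{exp} with a large order $N'$, and put
\[
X(P)=X_0+\sum_{1\le|I|\le N'}X_IP^I,
\]
where $I$ is a multi-index. The Taylor coefficient of $P^I$ in $\mathcal E(X(P),P)$ is $D_X\mathcal E(X_0,0)X_I$ plus terms involving only coefficients of lower degree. By Lemma~\ref{onto}, we can choose the $X_I$ successively so that $\mathcal E(X(P),P)=O(|P|^{N'+1})$ in every $C^k$.

In \eqref{b3}, the defects $E^\pm$ are also used up to distance $\ep$ outside their phases. There they obey the same bound, by Taylor's theorem. So for large $N'$, all errors in \eqref{b3} are as small a power of $\ep$ as we wish. Subtracting $\chi(d)\,d$ times $\del_du|_{\del\Omega}$ and $\del_d\omega|_{\del\Omega}$ from $u$ and $\omega$ restores the boundary conditions.

Since $E_1=[\omega]+O(\ep)$, we have $[\omega]=O(\ep)$ in every $C^k$. Hence the gradient of $\{\omega\}$ is bounded. The stated estimates now follow from \eqref{b2} and $X(P)-X_0=O(\ep^\kappa)$.\Qed

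\section{Stability analysis of the approximate solutions}

Put $a=g_u(u_A,\eta_A)$ and $b=g_\eta(u_A,\eta_A)$, and consider the linearized system
\begin{equation}\label{c1}
\varphi_t-\ep^2\Delta\varphi-a\varphi-b\xi=F_1,\qquad\big((1-\theta)\varphi+\xi\big)_t-D\Delta\xi=F_2
\end{equation}
with the Neumann condition.

\begin{theo}\label{lin}
There is $\theta_*>0$, depending only on $f$, such that the following holds if $\theta\le\theta_*$. There is $K_1$, independent of $N$, such that for $\ep<\ep_0(N)$ the solution of \eqref{c1} with zero initial value satisfies
\[
\|(\varphi,\xi)\|_{L^2(\Omega\times(0,T/\gamma))}\le\ep^{-K_1}\|(F_1,F_2)\|_{L^2(\Omega\times(0,T/\gamma))}.
\]
\end{theo}

We work first on a short slow-time interval $[\tau_1,\tau_2]\subset[0,T]$ of length at most $T_0$, and we use a large parameter $\Lambda$. Constants $C_f,c_f$ depend only on $f$. Constants $C_\Gamma$ may also depend on the solution of \eqref{a3}. Constants $C$ may depend on everything except $\ep$, $\Lambda$ and the interval. The choices are made in the order $\theta_*$, $T_0$, $\Lambda$, $\ep$. For small $\ep$ we have
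\begin{equation}\label{c2}
\ep^3\le\gamma\le\ep^2,\qquad\gamma=\ep D\beta\le C\ep D .
\end{equation}

\subsection{Preliminaries}

From now on, $\Gamma$ means $\Gamma^\ep(\tau_1)$, and $\Omega^\pm$ and $(r,s)$ refer to it. The volume form is $dx=j\,dr\,ds$ in the collar $|r|\le\delta$, with $j=1+O(r)$.

Move the points of $\Gamma$ with the normal velocity of $\Gamma^\ep(\tau)$, and extend this motion along normal geodesics, preserving the signed distance. After cutting off its velocity field, we obtain diffeomorphisms $\Phi_\tau$ of $\Omega$. They satisfy $\Phi_{\tau_1}=\mathrm{id}$, equal the identity near $\del\Omega$, and give normal coordinates for $\Gamma^\ep(\tau)$ in the collar.

Let $G(\tau)$ be the pulled-back metric, $\varpi\,dx$ its volume form, and $Z=(D\Phi_\tau)^{-1}\del_\tau\Phi_\tau$. In the collar, $G=dr^2+G_r$, and the tangential part of $Z$ is $O(r)$. Since $\Gamma^\ep$ converges smoothly,
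\begin{equation}\label{c3}
|G(\tau)-G(\tau_1)|+|\varpi-1|\le C_\Gamma T_0
\end{equation}
for $\ep<\ep_0(N)$. After pulling back, \eqref{c1} becomes
\begin{align}
\varphi_t-\gamma Z\varphi-\ep^2\Delta_G\varphi-a\varphi-b\xi&=F_1,\label{c4}\\
(\varpi\rho)_t-\mathrm{div}\big(\varpi(\gamma\rho Z+D\nabla_G\xi)\big)&=\varpi F_2,\qquad\rho=(1-\theta)\varphi+\xi .\label{c5}
\end{align}
Norms, inner products and the divergence are those of the fixed metric $G(\tau_1)$.

Let $\varpi_0=\varpi|_{r=0}$, and define
\[
(e,y)=\frac{\sqrt\ep\,\chi}{\varpi_0}\,\del_r(u_A,\eta_A),\qquad e_0=\frac{\chi}{\sqrt\ep}\,Q'(r/\ep),\qquad\Upsilon=\frac{e^{-c|r|/\ep}+\ep}{\sqrt\ep}.
\]
The pair $(e,y)$ is the translation mode. Including the component $y$ accounts for the displacement of the kink of $\eta_A$, in the spirit of Alinhac's good unknown \cite{A}. Over the collar, $\int\Upsilon^2dr\le C$ and $\int\Upsilon\,dr\le C\sqrt\ep$.

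In this section, an $O$-bound for a coefficient includes its derivatives $\del_\tau$ and, in the collar, $\nabla_s$ and $\del_\tau\nabla_s$. Thus \eqref{b6} gives $a=a_0+O(\ep)$ and $b=b_0+O(\ep)$, where $a_0=g_u(Q(r/\ep),\eta^*)$ and $b_0=g_\eta(Q(r/\ep),\eta^*)$.

\begin{lemma}\label{mode}
We have $e=\varpi_0^{-1}e_0+O(\ep\Upsilon)$, $y=O(\ep\Upsilon)$, and
\begin{gather}
\ep^2\Delta_Ge+\gamma Ze+ae+by=O(\ep^2\Upsilon),\label{c6}\\
\big|\gamma((1-\theta)e+y)Z+D\nabla_Gy\big|+D|y|\le C\gamma\sqrt\ep .\label{c7}
\end{gather}
\end{lemma}

\no{\bf Proof.} The first two bounds follow from \eqref{b7}. With $\rho_A=(1-\theta)u_A+\eta_A$, the approximate solution satisfies
\begin{align*}
\ep^2\Delta_Gu_A+\gamma Zu_A+g(u_A,\eta_A)&=\gamma\del_\tau u_A+O(\ep^N),\\
D\Delta_G\eta_A+\gamma Z\rho_A&=\gamma\del_\tau\rho_A+O(\ep^N).
\end{align*}
Differentiate the first equation in $r$. The commutators of $\del_r$ with $\Delta_G$ and $Z$ contain at most one $r$-derivative. By \eqref{b6}, \eqref{b7} and $\gamma\le\ep^2$, these commutator terms and $\gamma\del_\tau\del_ru_A$ are $O(\ep^{3/2}\Upsilon)$. So are the terms produced by the factor $\chi/\varpi_0$. This proves \eqref{c6}.

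Since $D\nabla\eta_A=O(\gamma)$, the second equation gives $\gamma Z^r\del_r\rho_A+D\del_r^2\eta_A=O(\gamma)$, where $Z^r$ is the normal component of $Z$. This bounds the normal component in \eqref{c7}. The other terms are bounded using $D\nabla\eta_A=O(\gamma)$ and $|r|\Upsilon\le C\sqrt\ep$.\Qed

Let $\mathcal H=\{\psi\in H^1(\Omega):\int\psi e_0\,dr=0\text{ for a.e. }s\}$. We decompose
\begin{equation}\label{c8}
\varphi=pe+\psi,\qquad\xi=py+\zeta,\qquad p(s,t)=\int\varphi e_0\,dr\Big/\!\int ee_0\,dr ,
\end{equation}
so that $\psi\in\mathcal H$. Put $\|\psi\|_\ep^2=\ep^2\|\nabla\psi\|^2+\|\psi\|^2$ and $\mathfrak a(\psi,\tilde\psi)=\ep^2(\nabla\psi,\nabla\tilde\psi)-(a_0\psi,\tilde\psi)$. For small $\ep$,
\begin{equation}\label{c9}
\mathfrak a(\psi,\psi)\ge c_f\|\psi\|_\ep^2\qquad(\psi\in\mathcal H).
\end{equation}
To see this, take a partition $\chi_1^2+\chi_2^2=1$ with $\chi_1$ supported in the collar and equal to $1$ for $|r|\le\delta/2$. On the support of $\chi_2$ we have $-a_0\ge c_f$. On each normal line, apply the spectral gap $-\mathcal L\ge c_f$ on $(Q')^\perp$ to $j^{1/2}\chi_1\psi$. The component of this function along $Q'$ has relative size $O(\ep)$. Localization and the factor $j^{1/2}$ cost $O(\ep^2)\|\psi\|^2$. Hence $\mathfrak a(\psi,\psi)\ge c_f\|\psi\|^2$, and \eqref{c9} follows because $a_0$ is bounded.

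The fundamental theorem of calculus along normal lines gives
\begin{equation}\label{c10}
\sup_{|r|\le\delta}\|\zeta(r,\cdot)\|^2_{L^2(\Gamma)}\le C_f\|\zeta\|\|\nabla\zeta\|+C\|\zeta\|^2
\end{equation}
and $\|\zeta(r,\cdot)-\zeta(0,\cdot)\|_{L^2(\Gamma)}\le C_f|r|^{1/2}\|\nabla\zeta\|$. Consequently, if $k=k_0e_0+O(\ep\Upsilon)$ with $k_0=1$ or $k_0=b_0$, then
\begin{equation}\label{c11}
\Big\|\int k\zeta\,dr-\sqrt\ep\,\bar k\,\zeta|_\Gamma\Big\|_{L^2(\Gamma)}\le C_f\ep\|\nabla\zeta\|+C\ep^{3/2}\|\zeta\|_{H^1},
\end{equation}
where $\bar k=h^+-h^-$ or $\bar k=J_*$, respectively.

\subsection{The singular limit resolvent problem}

For $\mathrm{Re}\,\lam\ge\Lambda\gamma$ and $\Psi=(p,\psi,\zeta)\in\mathcal V:=H^1(\Gamma)\times\mathcal H\times H^1(\Omega)$, define
\begin{align*}
|\Psi|_\lam^2={}&|\lam|^2\big(\|p\|^2+\|\psi\|^2\big)+D\|\nabla\zeta\|^2\\
&+|\lam|\big(\ep^2\|\nabla p\|^2+\Lambda^{1/4}\ep^2\|p\|^2+\|\psi\|_\ep^2+\|\zeta\|^2\big).
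\end{align*}
Inner products are linear in the first argument. The principal part of \eqref{c4}--\eqref{c5} will turn out to be the form
\begin{align*}
\mathcal B_\lam(\Psi,\tilde\Psi)={}&\bar\lam\big\{\sigma\lam(p,\tilde p)+\sigma\ep^2(\nabla p,\nabla\tilde p)-\sqrt\ep J_*(\zeta,\tilde p)_\Gamma\big\}\\
&+\bar\lam\big\{\lam(\psi,\tilde\psi)+\mathfrak a(\psi,\tilde\psi)-(b_0\zeta,\tilde\psi)\big\}\\
&+\lam(\zeta+(1-\theta)\psi,\tilde\zeta)+D(\nabla\zeta,\nabla\tilde\zeta)+\lam\sqrt\ep\,\ell\,(p,\tilde\zeta)_\Gamma .
\end{align*}
Its last line is the conservation law.

\begin{prop}\label{res}
There is $\theta_*>0$, depending only on $f$, such that for $\theta\le\theta_*$, large $\Lambda$ and small $\ep$,
\[
|\Psi|_\lam\le C_fY,\qquad Y:=\sup_{|\tilde\Psi|_\lam\le1}|\mathcal B_\lam(\Psi,\tilde\Psi)|,
\]
for all $\Psi\in\mathcal V$ and $\mathrm{Re}\,\lam\ge\Lambda\gamma$.
\end{prop}

\no{\bf Proof.} By conjugation we may assume $\mathrm{Im}\,\lam\ge0$.

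\emph{Step 1: elimination of $\psi$.} By \eqref{c9},
\begin{equation}\label{c12}
\big|\lam\|\psi\|^2+\mathfrak a(\psi,\psi)\big|\ge c_f\big(|\lam|\|\psi\|^2+\|\psi\|_\ep^2\big)\qquad(\psi\in\mathcal H).
\end{equation}
So there is a unique $\mathcal T\zeta\in\mathcal H$ with $\lam(\mathcal T\zeta,\tilde\psi)+\mathfrak a(\mathcal T\zeta,\tilde\psi)=(b_0\zeta,\tilde\psi)$ for all $\tilde\psi\in\mathcal H$. Testing with $\mathcal T\zeta$ and with $\psi-\mathcal T\zeta$ gives
\begin{equation}\label{c13}
|(0,\mathcal T\zeta,0)|_\lam^2\le C_f|\lam|\|\zeta\|^2,\qquad|(0,\psi-\mathcal T\zeta,0)|_\lam\le C_fY .
\end{equation}

\emph{Step 2: $\mathcal T$ is almost a multiplication.} Let $k^\pm=b^\pm/(\lam+A^\pm)$ and $k=\{k\}$. Put
\[
I^2=\int_\Omega e^{-c|r|/\ep}|\zeta|^2dx+\ep^2\|\nabla\zeta\|^2,\qquad
\psi_0=e_0\int k\zeta e_0\,dr\Big/\!\int e_0^2\,dr .
\]
Then $k\zeta-\psi_0\in\mathcal H$. We have $(1+|\lam|)|k|\le C_f$ and
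\[
\ep|\nabla k|+|(\lam-a_0)k-b_0|\le C_fe^{-c|r|/\ep},\qquad(1+|\lam|)\|\psi_0\|_\ep\le C_fI .
\]
Therefore $k\zeta-\psi_0$ satisfies the equation of $\mathcal T\zeta$ with an error at most $C_fI\|\tilde\psi\|_\ep$. By \eqref{c12},
\[
\sum_\pm\|\mathcal T\zeta-k^\pm\zeta\|^2_{L^2(\Omega^\pm)}\le\frac{C_fI^2}{1+|\lam|}.
\]
By \eqref{c10} and $\ep=\sqrt{\theta D}$, we have $\min(1,|\lam|)I^2\le(C_f\sqrt\theta+C\ep)|\Psi|_\lam^2$. Hence
\begin{equation}\label{c14}
|\lam|\,\Big|(\mathcal T\zeta,\zeta)-\sum_\pm k^\pm\|\zeta\|^2_{L^2(\Omega^\pm)}\Big|\le(C_f\theta^{1/4}+C\sqrt\ep)|\Psi|_\lam^2 .
\end{equation}

\emph{Step 3: the sector.} In the combination
\[
\mathcal B_\lam(\Psi,(0,0,\zeta))+\frac\ell{J_*}\,\overline{\mathcal B_\lam(\Psi,(p,0,0))}
\]
the two trace terms cancel. With \eqref{b1}, \eqref{c13} and \eqref{c14}, it follows that
\[
S:=\sum_\pm\lam\frac{\lam+B^\pm}{\lam+A^\pm}\|\zeta\|^2_{L^2(\Omega^\pm)}+D\|\nabla\zeta\|^2+\frac{\sigma\ell}{J_*}\big(|\lam|^2\|p\|^2+\lam\ep^2\|\nabla p\|^2\big)
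\]
satisfies $|S|\le C_fY|\Psi|_\lam+(C_f\theta^{1/4}+C\sqrt\ep)|\Psi|_\lam^2$.

The quotient $(\lam+B^\pm)/(\lam+A^\pm)$ lies in the disc whose diameter joins $1$ and $B^\pm/A^\pm>0$. Its modulus is therefore at least $c_f$, and its argument is at most $\pi/2-c_f$. Also $\arg\lam\ge\arg(\lam+A^\pm)$ and $\arg(\lam+B^\pm)\ge0$. Since $J_*>0$, every term of $S$ has its argument in $[0,\pi-c_f]$. Thus $|S|$ is at least $c_f$ times the sum of the moduli of its terms.

Write $|\Psi|_\lam^2=Y_0^2+\Lambda^{1/4}Y_1^2$ with $Y_1^2=\ep^2|\lam|\|p\|^2$. Using \eqref{c13} again, we obtain
\begin{equation}\label{c15}
Y_0^2\le C_f\big(Y^2+Y|\Psi|_\lam\big)+(C_f\theta^{1/4}+C\sqrt\ep)|\Psi|_\lam^2 .
\end{equation}

\emph{Step 4: the amplitude of the translation.} If $m\le1$, then $|\lam|\ge\Lambda\ep^2$, and so $Y_1^2\le Y_0^2/\Lambda$.

If $m>1$, we use the conservation law with the test function $\tilde\zeta=\chi(r)(1-\Delta_\Gamma)^{-1}p$. It satisfies $(p,\tilde\zeta)_\Gamma=\|p\|_{H^{-1}}^2$ and $\|\tilde\zeta\|_{H^1}\le C\|p\|_{H^{-1}}$. Hence
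\[
|\lam|\sqrt\ep\,\|p\|_{H^{-1}}\le C(|\lam|+D)^{1/2}(Y_0+Y).
\]
As $|\lam|\ge\Lambda\ep D$, this gives $\ep^2|\lam|\|p\|_{H^{-1}}^2\le C\Lambda^{-1}(Y_0+Y)^2$ for $\ep\le1/\Lambda$. The inequality $\|p\|^2\le\|p\|_{H^1}\|p\|_{H^{-1}}$ then yields $Y_1^2\le C\Lambda^{-1/2}(Y_0+Y_1)(Y_0+Y)$. Thus $Y_1^2\le C\Lambda^{-1/2}(Y_0+Y)^2$.

In both cases $|\Psi|_\lam^2\le3(Y_0^2+Y^2)$ for large $\Lambda$. The claim follows from \eqref{c15} when $\theta$ and $\ep$ are small.\Qed

\subsection{The time-dependent problem}

Outside $[\tau_1,\tau_2]$, freeze the coefficients of \eqref{c4}--\eqref{c5}, and also $e$ and $y$, at their values at the nearer endpoint. They remain Lipschitz in $\tau$, and Lemma~\ref{mode} remains true.

Let $\mu\ge\Lambda\gamma$. Multiplying the unknowns by $e^{-\mu t}$ replaces $\del_t$ by $\dd=\del_t+\mu$. Under the Fourier transform in $t$, the operator $\dd$ becomes multiplication by $\lam$ on the line $\mathrm{Re}\,\lam=\mu$. In this subsection $\|\cdot\|$ includes integration over $t\in\mathbb R$, and
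\[
\|\phi\|_{1/2}=\big\||\lam|^{1/2}\hat\phi\big\|,\qquad\|\Psi\|_*^2=\int|\hat\Psi|_\lam^2\,|d\lam| ,
\]
with the Plancherel normalization. Half derivatives in time were used in this way for parabolic equations by Kaplan \cite{K}.

Let $\mathcal M(\tau)$ be a Lipschitz family of bounded operators between $L^2$ spaces, and put $|\mathcal M|=\sup\|\mathcal M\|+\Lambda^{-1}\sup\|\del_\tau\mathcal M\|$. Since $\|\phi\|\le\mu^{-1}\|\dd\phi\|$, we have $\|\dd(\mathcal M\phi)\|\le|\mathcal M|\,\|\dd\phi\|$. Interpolation with the bound in $L^2$ gives
\begin{equation}\label{c16}
\Big|\int(\mathcal M\phi,\dd\tilde\phi)\,dt\Big|,\ \ \Big|\int(\dd(\mathcal M\phi),\tilde\phi)\,dt\Big|\ \le\ |\mathcal M|\,\|\phi\|_{1/2}\|\tilde\phi\|_{1/2}.
\end{equation}

Let $\mathcal W$ be the space of pairs $(\varphi,\xi)\in H^1(\mathbb R;L^2)\cap L^2(\mathbb R;H^2)$ that satisfy the Neumann condition and vanish for $t<\tau_1/\gamma$. For such a pair, define $\Psi$ by \eqref{c8}; then $\|\Psi\|_*<\infty$.

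\begin{lemma}\label{pert}
Let $(\varphi,\xi)\in\mathcal W$, and let $\tilde\Psi$ be a Schwartz function of $t$ with values in $\mathcal V$. With $\del_t$ replaced by $\dd$, test the left side of \eqref{c4} with $\dd(\tilde pe_0+\tilde\psi)$ and the left side of \eqref{c5} with $\tilde\zeta$. The sum differs from $\int\mathcal B_\lam(\hat\Psi,\hat{\tilde\Psi})|d\lam|$ by at most
\[
\big(C_f\sqrt\theta+C_\Gamma T_0+C\Lambda^{-1/8}+C\sqrt\ep\big)\|\Psi\|_*\|\tilde\Psi\|_* .
\]
\end{lemma}

\no{\bf Proof.} Normalize $\|\Psi\|_*=\|\tilde\Psi\|_*=1$. Then each of
\[
\|\dd p\|,\quad\|\dd\psi\|,\quad\ep\|\nabla p\|_{1/2},\quad\|\psi\|_{1/2},\quad\ep\|\nabla\psi\|_{1/2},\quad\|\zeta\|_{1/2},\quad\sqrt D\|\nabla\zeta\|
\]
is at most $1$. Moreover, by $\|\phi\|\le(\Lambda\gamma)^{-1/2}\|\phi\|_{1/2}$ and \eqref{c2},
\begin{equation}\label{c17}
\ep\|p\|_{1/2}\le\Lambda^{-1/8},\qquad\ep\|\nabla\zeta\|\le\sqrt\theta,\qquad\ep^{3/2}\|\zeta\|_{H^1}\le\sqrt\ep+\Lambda^{-1/2}.
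\end{equation}
The same holds for $\tilde\Psi$. We use \eqref{c16} whenever a norm $\|\cdot\|_{1/2}$ appears. An expression $O(\cdot)(\phi_1,\phi_2)$ denotes a linear combination of $\phi_1,\phi_2$ with coefficients of the indicated size.

\emph{(a) The part $(pe,py)$ in \eqref{c4}.} By Lemma~\ref{mode} and $\gamma\del_\tau e=O(\ep^2\Upsilon)$, its contribution, multiplied by the Jacobian $j$, is
\begin{equation}\label{c18}
\varpi_0^{-1}e_0\big(\dd p-\ep^2\Delta_{G_0}p\big)+O(\ep\Upsilon)(\dd p,\ep^2\nabla^2p)+O(\ep^2\Upsilon)(p,\nabla p).
\end{equation}
Test first with $\dd\tilde\psi$. The leading term drops out because $\tilde\psi\in\mathcal H$. After one tangential integration by parts, the others are bounded by a constant times
\[
\ep\|\dd p\|\|\dd\tilde\psi\|+\ep^3\|\nabla p\|_{1/2}\|\nabla\tilde\psi\|_{1/2}+\ep^2\big(\|p\|_{1/2}+\|\nabla p\|_{1/2}\big)\|\tilde\psi\|_{1/2}\le C\ep .
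\]
Test next with $e_0\dd\tilde p$. By \eqref{c3}, the leading term gives the first two terms of $\mathcal B_\lam$, with an error at most
\[
C_\Gamma T_0+C\Lambda^{-1}+C\ep+C\ep^2\|\nabla p\|_{1/2}\|\tilde p\|_{1/2}.
\]
The other terms of \eqref{c18} give at most $C\ep+C\ep^2(\|p\|_{1/2}+\|\nabla p\|_{1/2})\|\tilde p\|_{1/2}$. By \eqref{c17}, the products here are $O(\Lambda^{-1/8})$.

\emph{(b) The part $(\psi,\zeta)$ in \eqref{c4}, tested with $\dd\tilde\psi$.} Write $\Delta_G\psi$ as $\mathrm{div}\,\nabla_G\psi$ plus a first order term, and integrate by parts. We obtain the second line of $\mathcal B_\lam$. The change of metric costs $C_\Gamma T_0+C\Lambda^{-1}$. The first order terms and the differences $a-a_0$, $b-b_0$ cost at most
\[
C\ep\big(\ep\|\nabla\psi\|_{1/2}+\|\psi\|_{1/2}+\|\zeta\|_{1/2}\big)\|\tilde\psi\|_{1/2}\le C\ep .
\]

\emph{(c) The part $(\psi,\zeta)$ in \eqref{c4}, tested with $e_0\dd\tilde p$.} Since $\psi\in\mathcal H$ and $je_0=e_0+O(\ep\Upsilon)$, the term $\dd\psi$ gives at most $C\ep$. For the tangential Laplacian, we have
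\[
\ep^2je_0\Delta_{G_r}\psi=\ep^2e_0\Delta_{G_0}\psi+O(\ep^3\Upsilon)(\nabla_s^2\psi,\nabla_s\psi).
\]
The first term has zero integral in $r$. The second gives at most $C\ep$ after a tangential integration by parts.

Because $\mathcal LQ'=0$, we have $(\ep^2\del_r^2+a_0)(je_0)=O(\ep\Upsilon)$. So the term $(\ep^2\del_r^2+a_0)\psi$, the first order terms and $(a-a_0)\psi$ together give at most
\[
C\ep\big(\|\psi\|_{1/2}+\ep\|\nabla\psi\|_{1/2}\big)\|\tilde p\|_{1/2}\le C\Lambda^{-1/8}.
\]
Finally, $jbe_0=b_0e_0+O(\ep\Upsilon)$. By \eqref{c11} and \eqref{c17}, the term $-b\zeta$ gives the third term of $\mathcal B_\lam$, with an error at most $C_f\sqrt\theta+C\sqrt\ep+C\Lambda^{-1/2}$.

\emph{(d) The part $(pe,py)$ in \eqref{c5}.} The factor $1/\varpi_0$ in the translation mode was chosen so that
\[
j\varpi\big((1-\theta)e+y\big)=(1-\theta)e_0+O(\ep\Upsilon).
\]
By \eqref{c11} applied to $\tilde\zeta$, the time derivative gives the last term of $\mathcal B_\lam$, with the same error as at the end of (c). The flux is tested only against $\nabla\tilde\zeta$. By \eqref{c7}, it contributes at most
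\[
C\gamma\sqrt\ep\,\big(\|p\|+\|\nabla p\|\big)\|\nabla\tilde\zeta\|\le\frac{C\gamma\sqrt\ep}{\ep\sqrt{\Lambda\gamma}\sqrt D}=C\sqrt{\beta/\Lambda}.
\]

\emph{(e) The part $(\psi,\zeta)$ in \eqref{c5}.} This gives the two remaining terms of $\mathcal B_\lam$. By \eqref{c3}, the changes of density and metric cost $C_\Gamma T_0+C\Lambda^{-1}$. The drift costs at most
\[
C\gamma(\|\psi\|+\|\zeta\|)\|\nabla\tilde\zeta\|\le C\sqrt{\gamma/D}\le C\sqrt\ep .
\]
Adding (a)--(e) proves the lemma.\Qed

\no{\bf Proof of Theorem~\ref{lin}.} Let $(\varphi,\xi)\in\mathcal W$ solve \eqref{c4}--\eqref{c5} with $\del_t$ replaced by $\dd$. Testing the right hand sides as in Lemma~\ref{pert} gives at most $C\gamma^{-1/2}\|F\|\|\tilde\Psi\|_*$. The test functions are dense for $\|\cdot\|_*$. By duality, Proposition~\ref{res} and Lemma~\ref{pert},
\[
\|\Psi\|_*\le C_f\big(C_f\sqrt\theta+C_\Gamma T_0+C\Lambda^{-1/8}+C\sqrt\ep\big)\|\Psi\|_*+C\gamma^{-1/2}\|F\| .
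\]
Choose $\theta_*$, $T_0$, $\Lambda$ and $\ep$, in this order, so that the first coefficient is at most $1/2$. Note that $\theta_*$ depends only on $f$, and that $T_0$ is independent of $N$. We obtain
\begin{equation}\label{c19}
\|(\varphi,\xi)\|\le C\gamma^{-3/2}\|F\|\qquad\text{for all }\mu\ge\Lambda\gamma .
\end{equation}

Fix $\ep$. In the unknowns $(\varphi,\xi-\theta\varphi)$, the system is parabolic with diagonal principal part. So for some large $\mu_1$, it defines an isomorphism from $\mathcal W$ onto $L^2(\Omega\times(\tau_1/\gamma,\infty))^2$. Changing $\mu$ adds a term of order zero. Hence \eqref{c19} yields an a priori bound in $\mathcal W$, uniform for $\mu\in[\Lambda\gamma,\mu_1]$. By the method of continuity, the system is also solvable in $\mathcal W$ for $\mu=\Lambda\gamma$.

Now consider a solution of \eqref{c1} that vanishes at $t=\tau_1/\gamma$, and extend its right hand side by zero beyond $\tau_2/\gamma$. By uniqueness for the initial value problem, \eqref{c19} applies to it. On $(\tau_1/\gamma,\tau_2/\gamma)$ we get
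\[
\|(\varphi,\xi)\|_{L^2}\le Ce^{\Lambda T_0}\gamma^{-3/2}\|F\|_{L^2}\le\ep^{-5}\|F\|_{L^2}.
\]

Finally, cover $[0,T]$ by the intervals $[iT_0/2,\,iT_0/2+T_0]\cap[0,T]$, $i=0,1,\dots$. For $i\ge1$, multiply the solution by a function of $\tau$ that vanishes at $iT_0/2$ and equals $1$ beyond $(i+1)T_0/2$. The additional forcing is bounded by $C|(\varphi,\xi)|$ and is supported where the solution has already been estimated. Induction proves the theorem with $K_1=6(2T/T_0+1)$.\Qed

\subsection{Proof of Theorem~\ref{main}}

Put $v_A=\eta_A-\theta u_A$. Let $W$ solve the linearization of \eqref{a1} at $(u_A,v_A)$ with forcing $F$ on $[0,t_*]$, where $t_*\le T/\gamma$. We claim that
\begin{equation}\label{c20}
\|W\|_{L^\infty}\le C\ep^{-K_2}\big(\|W(0)\|_{L^\infty}+\|F\|_{L^\infty}\big),\qquad K_2=K_1+n+2 .
\end{equation}

Subtracting the solution of the two uncoupled heat equations, cut off in time, reduces the claim to $W(0)=0$. Extend $F$ by zero. Theorem~\ref{lin} and \eqref{c2} then bound the space-time $L^2$ norm of $W$ by $C\ep^{-K_1-3/2}\|F\|_{L^\infty}$.

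The zero order coefficients are bounded. So over a time in $[1,2]$, the solution operator maps $L^2$ to $L^\infty$ with norm at most $C\ep^{-n/2}$. Indeed, in the $i$-th term of the iterated Duhamel formula, one of the $i+1$ heat semigroups acts for a time at least $1/(i+1)$. That factor maps $L^2$ to $L^\infty$ with norm at most $C(i+1)^{n/4}\ep^{-n/2}$, and the others are contractions on both spaces. For $t\ge2$, start from a time $t'\in[t-2,t-1]$ at which $\|W(t')\|_{L^2}$ is at most its mean over that interval. For $t\le2$, use Gronwall's inequality. This proves \eqref{c20}.

Since $K_2$ does not depend on $N$, we may take $N=K=2K_2+2$. Let $(u_0^\ep,v_0^\ep)$ be the initial value of $(u_A,v_A)$. For a solution $(u,v)$ as in the theorem, $W=(u-u_A,v-v_A)$ satisfies the linearized system with $|F|\le C(\ep^N+|W|^2)$ while $|W|\le1$. As long as $|W|\le\ep^{K_2+1}$, \eqref{c20} gives
\[
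|W|\le C\ep^{K_2+2}\le\tfrac12\ep^{K_2+1}.
\]
By continuity, the solution exists and obeys this bound up to $t=T/\gamma$. The theorem now follows from Proposition~\ref{app}.\Qed

\begin{remark}\rm
If $p$ and $\zeta$ are taken to be constant and $|\lam|\ll1$, the equations encoded in $\mathcal B_\lam$ formally give
\[
\lam\approx-\frac{\ep J_*\ell\,|\Gamma|}{\sigma\sum_\pm|\Omega^\pm|B^\pm/A^\pm}.
\]
For $n=1$ and $\theta=0$, this is the critical eigenvalue found in \cite{KTI}. The two sign conditions that make it negative are the ones that confine the terms of $S$ to a sector.
\end{remark}

\section{Examples}

\begin{example}\rm
The cubic wave-pinning model of \cite{MJE2} is
\[
f(u,v)=u(1-u)(u-1-v).
\]
Here $v^*=1$, $h^-(v^*)=0$ and $h^+(v^*)=2$. At these two states $f_u=-2$, while $f_v=0$ and $f_v=2$, respectively. Also $J'(1)=\int_0^2u(u-1)du=2/3$. Hence Assumption~\ref{ass} holds, although $f_v=u(u-1)$ changes sign inside the layer.

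For $\theta=0$ we find $Q=1+\tanh(z/\sqrt2)$, $\sigma=2\sqrt2/3$ and $\ell=2$. For fixed $D$, Theorem~\ref{main} gives, on the time scale $\ep^{-2}$,
\[
V=\langle H\rangle-H,\qquad v=1+\sqrt2\,\ep\langle H\rangle+O(\ep^2).
\]
For $1<m<2$ and on the time scale $(\ep D)^{-1}$, it gives $V=\frac12[\del_rw]$, where $w$ is harmonic in each phase and equals $\sqrt2H$ on $\Gamma$.
\end{example}

\begin{example}\rm
For the Hill type function
\[
f(u,v)=\Big(k_0+\frac{u^2}{1+u^2}\Big)v-u,\qquad0<k_0<1/8,
\]
Assumption~\ref{ass} is verified in \cite[Section 4.1]{KTI}, partly with computer assistance. Up to scaling, this is Model II of \cite{TI}. With $m=2$ and a sufficiently small ratio of diffusion coefficients, Theorem~\ref{main} justifies a Gibbs--Thomson relation of the kind observed there.
\end{example}

\begin{example}\rm
Let $f(u,v)=u-u^3+(1-\frac32u^2)v$. Then $v^*=0$ and $J'(0)=1$, and $f_u=-2<f_v=-1/2$ at $u=\pm1$. So the theorem applies, although $f_v$ is negative in both phases. In this case $B^\pm<A^\pm$, and $\lam(\lam+B^\pm)/(\lam+A^\pm)$ has negative real part for nonzero imaginary $\lam$. Taking the real part of $S$, as an ordinary energy estimate would, therefore does not give Proposition~\ref{res}.
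\end{example}

\section{Concluding remarks}

The conditions that stabilize a single layer in one dimension also suffice to justify curvature-driven motion in higher dimensions. The nonlinearity enters the limit only through the three constants $\sigma$, $J_*$ and $\ell$. The asymmetry of the linearization is handled in two parts: inside the layer it is small with $\theta$, and in the two phases it is absorbed by the sector argument.

Theorem~\ref{main} has the same restrictions as the classical results \cite{ABC,CC,CHL} for gradient systems. The initial data lie in a polynomially small neighbourhood of an approximate solution, and the limiting interface is smooth and does not meet $\del\Omega$. Generation of layers from general data, contact with the boundary, and changes of topology are not treated here.

For $m=2$ we also need $\theta\le\theta_*$, and we do not claim that this can be removed. Beyond the existence of the profile $Q$ and the signs of $A^\pm,B^\pm,J_*$, smallness of $\theta$ is used only to absorb the errors in \eqref{c11} and \eqref{c14}. For larger $\theta$, it is natural to expect that a spectral stability condition on the planar layer takes its place.

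\end{document}
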